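\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\title{\normalsize\textbf{A FINITE-SIZE CHARACTERIZATION OF STRONG PERCOLATION\\ AND DISCONNECTION AT THE CRITICAL LEVEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V^u$ be the vacant set of random interlacements on $\Z^d$, $d\ge3$, with critical level $u_*$. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira characterized its strongly percolative regime by a disconnection estimate, imposed at super-polynomial distances, along infinitely many scales and at all levels below $u$. We show that one estimate suffices, at polynomial distance, at a single scale and at the level $u$ itself, and that it holds if and only if $u<u_*$. As a consequence, at $u_*$ the disconnection probability of a box and the truncated two-point function have polynomial lower bounds. The main tool is a representation of the interlacement near a box by a Poisson process of finite loops. It allows us to glue clusters at polynomial cost and without sprinkling. Whether $\V^{u_*}$ percolates is left open.
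\end{abstract}

\section{Introduction}

A percolation model is strongly percolative when large clusters exist, and are locally unique, with very high probability. Much of what is known about super-critical geometry starts from this property, so one would like to recognize it from simple information. For the vacant set of random interlacements, which has long-range correlations and lacks finite energy, Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{RI-II} showed that an upper bound on a disconnection probability is enough. Their criterion is a main input to the proof of sharpness in \cite{RI-I}.

That criterion is asymptotic in the scale, and its conclusion concerns levels strictly below the one at which it is assumed. It is therefore silent about the critical level. We replace it by a finite-size criterion with polynomial parameters, which loses nothing in the level.

\subsection{Main result}

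Let $\V^u\subset\Z^d$, $d\geq 3$, be the vacant set at level $u>0$, and let $u_*\in(0,\infty)$ be its percolation threshold \cite{Szn,SS}. We write $|\cdot|$ for the $\ell^\infty$-norm, $B_r=\{x:|x|\le r\}$ and $\partial B_r=\{x:|x|=r\}$. Under $\P_u$, the symbols $\lr$ and $\nlr$ refer to connection and disconnection in $\V^u$. As in \cite{RI-II}, $\mathrm{Exist}(r,u)$ is the event that $\V^u\cap B_r$ has a cluster of diameter at least $r/5$. The event $\mathrm{Unique}(r,u,v)$ asks that all clusters of $\V^u\cap B_r$ of diameter at least $r/10$ lie in one cluster of $\V^v\cap B_{2r}$.

Theorem 1.1 of \cite{RI-II} concerns the condition
\begin{equation}\label{e:old}
\liminf_{r}\,(M/r)^d\,\P_v[B_r\nlr\partial B_M]\le\alpha,\qquad M=\exp\{(\log r)^{\gamma}\},
\end{equation}
with $\alpha$ small and $\gamma$ large. It states that \eqref{e:old} holds for all $v<u$ if and only if, for all $v<v'<u$, the events $\mathrm{Exist}(r,v')$ and $\mathrm{Unique}(r,v',v)$ fail with stretched exponentially small probability. By \cite{RI-I}, both statements are equivalent to $u\le u_*$. Goswami, Rodriguez and Shulzhenko \cite{GRS1} later obtained $v=v'$ throughout $(0,u_*)$. These results do not decide whether \eqref{e:old} holds at $v=u_*$.

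\begin{theorem}\label{T:main}
For every $d\ge3$ there are integers $K,r_0\geq2$ such that, for all $u>0$, the following are equivalent.
\begin{itemize}
\item[i)] For some integer $r\ge r_0$,
\begin{equation}\label{e:new}
\P_u[B_r\nlr\partial B_{r^K}]\le r^{-K}.
\end{equation}
\item[ii)] $u<u_*$.
\item[iii)] There are $c,C\in(0,\infty)$, which may depend on $u$, such that for all $r\geq1$,
\[
\P[\mathrm{Exist}(r,u)\cap\mathrm{Unique}(r,u,u)]\ge1-Ce^{-r^c}.
\]
\end{itemize}
Moreover, if \eqref{e:new} holds for a given $r\ge r_0$, then $u<u_*-r^{-K}$.
\end{theorem}

Condition \eqref{e:old} implies \eqref{e:new} at the same level, for any $\alpha<\infty$ and any choice of $M\ge r^K$. In particular, \eqref{e:old} fails at $u_*$.

Our contribution is the implication $i)\Rightarrow ii)$, with its quantitative form. Its proof uses none of the results of \cite{RI-II,RI-I,GRS1}. The implication $ii)\Rightarrow iii)$ is known: the bound on $\mathrm{Exist}$ is in \cite[Theorem 1.2]{RI-I} and the bound on $\mathrm{Unique}$ is in \cite[Theorem 1.1]{GRS1}. The implication $iii)\Rightarrow i)$ is elementary.

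The strict inequality in $ii)$ has consequences at the critical level. Let $\tau^{\rm tr}_u(x)=\P_u[0\lr x,\,0\nlr\infty]$ be the truncated two-point function.

\begin{theorem}\label{T:crit}
For every $d\ge3$ there is $C<\infty$ such that, for all $r\ge r_0$ and $|x|\ge C$,
\begin{equation}\label{e:crit}
\P_{u_*}[B_r\nlr\partial B_{r^K}]>r^{-K}\qquad\text{and}\qquad \tau^{\rm tr}_{u_*}(x)\ge|x|^{-C}.
\end{equation}
\end{theorem}

To our knowledge, the best previous lower bounds on $\tau^{\rm tr}_{u_*}(x)$ are $\exp\{-o(|x|/\log|x|)\}$ for $d=3$ and $e^{-C|x|}$ for $d\ge4$, both from \cite[Theorem 1.1]{GRS2}. For $u\ne u_*$ the decay is at least stretched exponential \cite{RI-I,GRS1}. Thus $u_*$ is the only level at which $\tau^{\rm tr}_u$ has a polynomial lower bound. We have not tried to optimize the exponents.

Ideally one would replace $i)$ by $\P_u[0\lr\infty]>0$, which amounts to saying that $\V^{u_*}$ does not percolate. We do not prove this. Theorem~\ref{T:crit} shows only that a critical infinite cluster, if there is one, has holes with heavy tails. For Bernoulli percolation, absence of percolation at criticality has recently been proved through a correlation inequality conjectured by Kozma and Nitzan \cite{KN}; see \cite{BR,Gou} for accounts and attributions. Our Lemma~\ref{L:glue} is an inequality of the same kind for $\V^u$. It loses a polynomial factor, and this loss is why \eqref{e:new} needs a polynomial rate.

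\subsection{Proof outline}

An estimate in a box of radius $R$ survives a change of level of order $R^{-(d-2)/2}$. To prove $i)\Rightarrow ii)$ we must deduce percolation from \eqref{e:new} while spending less than this. The surgery of \cite{RI-II} spends a fixed amount of sprinkling, so a different one is needed.

The natural way to connect two clusters that meet a box $Z$ is to delete trajectories visiting $Z$. But a deleted trajectory also changes the configuration far from $Z$. Our main observation is that the occupation field cannot tell an added two-sided walk from an added finite loop (Proposition~\ref{P:switch}). Indeed, the future of the walk can be led back to its past along a bounded number of other trajectories, and the number of ways to do so is concentrated. It follows that the trajectories visiting $Z$ may be replaced by a Poisson process of loops of polynomial size (Proposition~\ref{P:loops}). Deleting a loop is both local and monotone. Exchanging paths at a common site is a familiar device for loop soups \cite{Wer}, and trajectories were already rerouted in \cite{Tei}. We have not found these two propositions in the literature.

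With this representation, each place where a cluster comes near the cluster of a target set yields a pivotal loop, at polynomial cost. On the other hand, a martingale argument in the spirit of Aizenman, Kesten and Newman \cite{AKN}, see also \cite{GGR,Cerf}, shows that a cluster of size $N$ has at most about $\sqrt N$ pivotal loops. So a long cluster cannot avoid a target to which all nearby boxes are connected. This is the gluing lemma. We use it to steer clusters along tubes, as in \cite{GM,KN}, and we decouple parallel tubes to pass to the next scale.

\subsection{Organization}

Section~\ref{S:prelim} fixes notation and collects the preliminary estimates. Section~\ref{S:loops} contains the loop representation. Section~\ref{S:perc} states the gluing lemma and derives both theorems. The lemma is proved in Section~\ref{S:glue}.

From now on, constants $c,C\in(0,\infty)$ depend only on $d$, unless indicated otherwise. Numbered constants are fixed and the others may change from line to line. The scales $r$ and $t$ are integers, assumed larger than a constant.

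\section{Preliminaries}\label{S:prelim}

\subsection{Random walks and random interlacements}

We write $B(A,s)$ for the set of sites within distance $s$ of a site or set $A$. A connection ``in $\Lambda$'' is a vacant nearest-neighbor path contained in $\Lambda$. Under $P_x$, the process $X=(X_i)_{i\in\Z}$ consists of two independent simple random walks started at $X_0=x$. We write $p_k(x,y)$ for the transition probabilities and $g(x,y)=\sum_{k\ge0}p_k(x,y)$.

Let $\nu$ be the intensity measure of \cite{Szn} on doubly infinite trajectories modulo time shift. The trajectories that visit a finite set $A$ have mass $\capa(A)$, and they continue as simple random walks after their first visit. Under $\P_u$, the process $\omega$ is Poisson with intensity $u\nu$. Let $\ell^w_x$ be the number of visits of $w$ to $x$, and let $\ell=\sum_{w\in\omega}\ell^w$. Then $\V^u=\{x:\ell_x=0\}$. We call an event increasing or decreasing according to its dependence on $\ell$. Unless stated otherwise, levels lie in $[u_*/2,2u_*]$. Each $\ell_x$ is compound Poisson with geometric summands, so $\E_u[e^{c\ell_x}]\le C$.

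We use the Mecke formula, the FKG inequality and the Poincar\'e inequality for Poisson processes \cite[Theorems 4.1, 20.4 and 18.7]{LP}. The last one says that $\operatorname{Var}f(\xi)\le\int E[(f(\xi+\delta_a)-f(\xi))^2]\lambda(da)$ when $\xi$ is Poisson with intensity $\lambda$.

Rooted at its first visit to $x$, a trajectory under $\nu$ has the law $P_x$ restricted to the event that the past avoids $x$. Rooting at the $k$-th visit and summing over $k$ gives $P_x$. Hence, for $\Phi\ge0$,
\begin{equation}\label{e:palm}
\E_u\Big[\sum_{w\in\omega}\ \sum_{i:\,w(i)=x}\Phi\big(\omega,w(i+\cdot)\big)\Big]=u\,\E_u\otimes E_x\big[\Phi(\omega+\delta_X,X)\big].
\end{equation}

If an event $E$ depends only on $\ell$ in $B_R$, then
\begin{equation}\label{e:tilt}
\P_v[E]\le C\,\P_u[E]^{1/2}\qquad\text{whenever } |u-v|\le4R^{-(d-2)/2}.
\end{equation}
This follows from Cauchy--Schwarz. Indeed, the likelihood ratio for the trajectories visiting $B_R$ has second moment $\exp\{\capa(B_R)(v-u)^2/u\}$, and $\capa(B_R)\le CR^{d-2}$.

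We also need the decoupling inequality of Popov and Teixeira \cite[Theorem 1.1]{PT}. Let $E_1,E_2$ depend on $\V^u$ in two disjoint finite sets at distance $s$, one of which has diameter at most $D$, and let $\varepsilon\in(0,1)$. Then
\begin{equation}\label{e:PT}
\P_u[E_1\cap E_2]\le\P_{(1\pm\varepsilon)u}[E_1]\,\P_{(1\pm\varepsilon)u}[E_2]+C(D+s)^d\exp\{-c\,\varepsilon^2us^{d-2}\},
\end{equation}
with the sign $+$ if both events are increasing and $-$ if both are decreasing.

\subsection{Concentration}

For finitely supported $f\ge0$, set $\ell^w(f)=\sum_xf(x)\ell^w_x$ and $[f]=\sup_x\sum_yg(x,y)f(y)$. Using $g(x,y)\le C(1+|x-y|)^{2-d}$ and splitting the sum at distance $(\|f\|_1/\|f\|_\infty)^{1/d}$, we get
\begin{equation}\label{e:pot}
[f]\le C\|f\|_1^{2/d}\|f\|_\infty^{1-2/d}.
\end{equation}
Throughout, $\eta=10^{-4}/d$.

\begin{lemma}\label{L:conc}
Let $0<v\le2u_*$, $k\in\{1,2\}$ and $\varepsilon\in(0,1]$. Let $f_1,\dots,f_k\ge0$ be supported in $B_{t^2}$, and suppose that $0\le\phi(w)\le\prod_{i\le k}\ell^w(f_i)$. Then, with $\P_v$-probability at least $1-e^{-ct^\eta}$, the sum $Y=\sum_{w\in\omega}\phi(w)$ satisfies
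\[
|Y-\E_vY|\le\varepsilon\,\E_vY+C\varepsilon^{-1}t^{3\eta}\prod_{i\le k}[f_i].
\]
\end{lemma}

\begin{proof}
The Markov property gives Khasminskii's bound $E_x[(\sum_{j\ge0}f(X_j))^q]\le q!\,[f]^q$. So the $\nu$-integral of $\exp\{\ell^w(f_i)/(2[f_i])\}$ over the trajectories visiting $B_{t^2}$ is at most $2\capa(B_{t^2})$. Discard the trajectories with $\ell^w(f_i)>t^\eta[f_i]$ for some $i$. They have mass at most $Ct^{2d}e^{-t^\eta/2}$, and by Cauchy--Schwarz they contribute at most $\prod_i[f_i]$ to $\E_vY$.

On the remaining trajectories, $\phi\le J:=t^{2\eta}\prod_i[f_i]$, so their sum has variance at most $J\,\E_vY$. By Bernstein's inequality it lies within $(2t^\eta J\,\E_vY)^{1/2}+t^\eta J$ of its mean, with probability at least $1-2e^{-t^\eta}$. The square root is at most $\varepsilon\E_vY+t^\eta J/\varepsilon$.
\end{proof}

\subsection{Connectivity bounds}

Consider the condition
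\begin{equation}\label{e:cross}
q(r,u):=\P_u[B_r\lr\partial B_{2r}]\ge r^{-5d}.
\end{equation}
Both parts of the next lemma follow standard lines. The reflection argument in the second part is as in \cite{Cerf}.

\begin{lemma}\label{L:conn}
Condition \eqref{e:cross} holds for $u=u_*$ and $r\ge C$. Whenever it holds,
\begin{equation}\label{e:two}
\P_u[x\lr y\text{ in }B_{2r}]\ge r^{-15d^2}\qquad\text{for all }x,y\in B_r.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $q(r,u_*)<r^{-5d}$. Put $r_1=r$ and $v_1=u_*-r^{-(d-2)/2}$. By \eqref{e:tilt}, $q(r_1,v_1)\le r_1^{-2d}$. Define $r_{k+1}=\lceil r_k^{3/2}\rceil$ and $v_{k+1}=v_k/(1-r_k^{-3(d-2)/5})$. Then $v_k$ increases to some $v<u_*$.

A crossing at scale $r_{k+1}$ contains two crossings at scale $r_k$, around points of $r_k\Z^d$ lying within distance $r_k$ of $\partial B_{r_{k+1}}$ and $\partial B_{2r_{k+1}}$ respectively. There are at most $Cr_k^{d-1}$ such pairs of points, and the two annuli are at distance at least $r_{k+1}/2$. By \eqref{e:PT},
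\[
q(r_{k+1},v_{k+1})\le Cr_k^{d-1}\big(q(r_k,v_k)^2+\exp\{-r_k^{1/4}\}\big).
\]
Induction gives $q(r_k,v_k)\le r_k^{-2d}$ for all $k$. This contradicts $q(r_k,v_k)\ge\P_v[0\lr\infty]>0$.

Now assume \eqref{e:cross}. A union bound gives $\P_u[0\lr\partial B_r]\ge cr^{-6d}$. By symmetry, for each $1\le n\le r$ there is a site $z$ with $z_1=n$ and $\P_u[0\lr z\text{ in }B_n]\ge cr^{-7d}$. Reflect in the hyperplane $\{z_1=n\}$ and apply FKG. This connects $0$ to $2ne_1$ in $B_n\cup B(2ne_1,n)$ with probability at least $cr^{-14d}$. To go from $x$ to $y$, adjust one coordinate at a time, adding one vacant site when the difference is odd. FKG gives the lower bound $cr^{-14d^2}$.
\end{proof}

\section{Local loop representation}\label{S:loops}

Define $\beta_0=\frac d2-\frac18$ and $\beta_j=(1-\frac2d)\beta_{j-1}+3\eta$. This sequence decreases to $3\eta d/2$, so we can fix $m=m(d)\ge2$ with $\beta_{m-1}\le\frac1{100}$. Given $t$, let
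\[
n=\lfloor t^{1/4}\rfloor,\qquad I_0=\{1,\dots,n\},\qquad I_j=\{3jt+1,\dots,3jt+t\}\quad(1\le j\le m),\qquad H=(3m+1)t.
\]
Let $\Gamma_x$ be the set of nearest-neighbor paths $\gamma$ from $x$ to $x$ whose length $|\gamma|$ lies in $I_m$. We call them loops. They stay in $B(x,H)$. The field $\ell^\gamma$ counts the visits of $\gamma$ at times $0,\dots,|\gamma|-1$. Define a probability measure on $\Gamma_x$ by
\[
\Pi_x(\gamma)=\zeta^{-1}(2d)^{-|\gamma|},\qquad \zeta=\sum_{T\in I_m}p_T(0,0)\in[ct^{1-d/2},Ct^{1-d/2}].
\]
The number of returns of the walk to a site has a geometric tail. Therefore
\begin{equation}\label{e:reg}
\Pi_x\big[\max\nolimits_y\ell^\gamma_y>k\big]\le t^Ce^{-ck},
\end{equation}
and the same bound holds for the path $X[-n,n]$. In this section, \emph{very likely} means with probability at least $1-e^{-t^c}$.

\begin{proposition}\label{P:switch}
There is $c_1\in(0,1)$ such that, for every $x$ and every measurable $F$ with values in $[0,1]$, each of the two numbers
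\[
\E_u\otimes E_x[F(\ell+\ell^X)]\qquad\text{and}\qquad\E_u\otimes\Pi_x[F(\ell+\ell^\gamma)]
\]
is at most $1+t^{-c_1}$ times the other, plus $e^{-t^{c_1}}$.
\end{proposition}

\begin{proof}
Take $x=0$, and write $E$ for the joint expectation over $\omega$, $X$ and $\gamma$, which are independent. Split $\omega$ into independent processes $\omega_0,\dots,\omega_m$ of level $v=u/(m+1)$, with occupation fields $\ell^{(0)},\dots,\ell^{(m)}$.

\medskip\noindent\emph{Step 1: an exact identity.}
A \emph{schedule} is a tuple $(\tau_0,\dots,\tau_{m-1},s,T)$ with $\tau_j\in I_j$, $s\in I_0$ and $T\in I_m$. We put $\tau_m=T-s$ and $k_j=\tau_j-\tau_{j-1}$. Note that $t\le k_j\le4t$ for $1\le j\le m$.

A \emph{chain} consists of a schedule and, for each $1\le j\le m$, a segment of duration $k_j$ of a trajectory in $\omega_j$. We require that the first segment starts at $X_{\tau_0}$, that each later one starts where the previous one ends, and that the last one ends at $X_{-s}$. Let
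\[
Y=\frac{\#\{\text{chains}\}}{v^mn^2t^m},\qquad
Y'=\frac1{v^{m+1}n^2t^{m-1}}\sum_{\text{schedules with }T=|\gamma|}\ \prod_{j=0}^m\ell^{(j)}_{\gamma(\tau_j)}.
\]
We claim that
\begin{equation}\label{e:id}
E[F(\ell+\ell^X)\,Y]=\frac\zeta t\,E[F(\ell+\ell^\gamma)\,Y'].
\end{equation}
Apply \eqref{e:palm} to each of $\omega_0,\dots,\omega_m$. The right side of \eqref{e:id} becomes
\begin{equation}\label{e:common}
\frac1{n^2t^m}\sum_{\text{schedules}}\ \sum_{\gamma\in\Gamma_0:\,|\gamma|=T}(2d)^{-T}E\Big[F\Big(\ell+\ell^\gamma+\sum_{j=0}^m\ell^{X^j}\Big)\Big],
\end{equation}
where the $X^j$ are independent two-sided walks started at $\gamma(\tau_j)$, independent of $\omega$.

On the left side, \eqref{e:palm} replaces the $m$ trajectories of the chain by independent two-sided walks, which are added to $\omega$. Concatenate $X[0,\tau_0]$, the $m$ segments and $X[-s,0]$. The result is a loop $\gamma$ of length $T$, and each such loop has weight $(2d)^{-T}$. At each junction $\gamma(\tau_j)$ two half-walks are left over: the future of the walk that arrives there and the past of the walk that leaves. These $2(m+1)$ half-walks are independent simple random walks. Joining the two at $\gamma(\tau_j)$ gives $X^j$. The total occupation field is unchanged, so the left side also equals \eqref{e:common}.

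Both $Y$ and $Y'$ are at most $t^C\max_{y\in B_{t^2}}(1+\ell_y)^{m+1}$, so their second moments are at most $t^C$. By \eqref{e:id} and Cauchy--Schwarz, it now suffices to show that very likely
\begin{equation}\label{e:goal}
Y'=1+O(t^{-1/100})\qquad\text{and}\qquad Y=\big(1+O(t^{-1/100})\big)\,\zeta/t.
\end{equation}

\medskip\noindent\emph{Step 2: the count $Y'$.}
Given $\gamma$, the times $\tau_0,\dots,\tau_m$ range independently over $I_0,\dots,I_{m-1}$ and $|\gamma|-I_0$. Let $\rho_j$ be the law of $\gamma(\tau_j)$ when $\tau_j$ is uniform in its range. Then
\[
Y'=\prod_{j=0}^m v^{-1}\sum_{w\in\omega_j}\ell^w(\rho_j),
\]
and each factor has mean $1$ given $\gamma$. By \eqref{e:reg}, very likely $\|\rho_j\|_\infty\le n^{-1/2}$ for all $j$. In that case $[\rho_j]\le Ct^{-1/24}$ by \eqref{e:pot}. Lemma~\ref{L:conc} with $k=1$ and $\varepsilon=t^{-1/100}$ gives the first part of \eqref{e:goal}.

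\medskip\noindent\emph{Step 3: spreading of partial chains.}
Let $\mu_0$ and $f_m$ be the laws of $X_\tau$ and $X_{-\tau}$, given $X$, for $\tau$ uniform in $I_0$. Very likely both are bounded by $n^{-1/2}$, and we fix such an $X$. Let $\mathsf P=t^{-1}\sum_{k=t}^{4t}p_k$, and define
\[
\mu_j(y)=\frac1{vt}\sum_{w\in\omega_j}\sum_{i\in\Z}\sum_{k=t}^{4t}\mu_{j-1}(w(i))\,1\{w(i+k)=y\},\qquad f_j=\mathsf P^{m-j}f_m .
\]
All these functions are supported in $B_{t^2}$. We claim that very likely
\begin{equation}\label{e:mu}
\|\mu_j\|_1\le C\quad\text{and}\quad\|\mu_j\|_\infty\le Ct^{\beta_j-d/2}\qquad\text{for }0\le j<m.
\end{equation}
This is true for $j=0$. Assume it for $j-1$, and condition on $\omega_1,\dots,\omega_{j-1}$. By \eqref{e:pot},
\begin{equation}\label{e:mupot}
[\mu_{j-1}]\le Ct^{1-d/2+(1-2/d)\beta_{j-1}}\le Ct^{-1/24}.
\end{equation}
The mass $\|\mu_j\|_1$ is at most $4v^{-1}\sum_{w\in\omega_j}\ell^w(\mu_{j-1})$, so it is very likely bounded by Lemma~\ref{L:conc}. By \eqref{e:palm}, $\mu_j(y)$ has mean $\mathsf P\mu_{j-1}(y)\le Ct^{-d/2}$. A trajectory $w$ contributes at most $(vt)^{-1}\ell^w(\mu_{j-1})\ell^w_y$ to it. Lemma~\ref{L:conc} with $k=2$ and $\varepsilon=1$ shows that very likely
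\[
\mu_j(y)\le Ct^{-d/2}+Ct^{3\eta-1}[\mu_{j-1}]\le Ct^{\beta_j-d/2}.
\]
A union bound over $y\in B_{t^2}$ completes the induction.

\medskip\noindent\emph{Step 4: the count $Y$.}
Let $Y_j=E[Y\mid X,\omega_1,\dots,\omega_j]$, so that $Y_m=Y$. By \eqref{e:palm},
\[
Y_0=\frac1{n^2t}\sum_{\tau_0,s\in I_0}\ \sum_{T\in I_m}p_{T-\tau_0-s}(X_{\tau_0},X_{-s})=\big(1+O(t^{-1/2})\big)\frac\zeta t .
\]
The second equality is the local central limit theorem \cite[Theorem 1.2.1]{Law}. Indeed, $|X_{\tau_0}-X_{-s}|\le\tau_0+s\le2t^{1/4}$, and only even $T$ contribute on either side. In particular $Y_0\geq ct^{-d/2}$.

For $j\ge1$ we can write $Y_j=\sum_{w\in\omega_j}\phi_j(w)$, where $\phi_j(w)$ is the contribution of the chains whose $j$-th segment lies on $w$. The function $\phi_j$ is determined by $X,\omega_1,\dots,\omega_{j-1}$, and the conditional mean of $Y_j$ is $Y_{j-1}$. Letting every duration range freely over $\{t,\dots,4t\}$ can only increase $\phi_j$. Hence
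\[
\phi_j(w)\le(vt)^{-1}\,\ell^w(\mu_{j-1})\,\ell^w(f_j).
\]
For $j<m$ we have $\|f_j\|_1\le C$ and $\|f_j\|_\infty\le Ct^{-d/2}$, so $[f_j]\le Ct^{1-d/2}$. For $j=m$ we have $[f_m]\le Ct^{-1/24}$, while \eqref{e:mupot} and the choice of $m$ give $[\mu_{m-1}]\le Ct^{1-d/2+1/100}$. In both cases,
\[
t^{-1}[\mu_{j-1}][f_j]\le Ct^{-d/2+1/100-1/24}.
\]
Lemma~\ref{L:conc} with $\varepsilon=t^{-1/100}$ shows that very likely
\[
|Y_j-Y_{j-1}|\le t^{-1/100}Y_{j-1}+Ct^{-d/2-1/50}.
\]
Applying this for $j=1,\dots,m$ proves the second part of \eqref{e:goal}.
\end{proof}

We now replace all the trajectories that visit a finite set $Z$. Write $\ell(Z)=\sum_{x\in Z}\ell_x$, and define a finite measure on loops by
\[
\lambda(\gamma)=u\sum_{x\in Z}\frac{\Pi_x(\gamma)}{\ell^\gamma(Z)}.
\]
Let $\ell^\circ$ be the occupation field of the trajectories of $\omega$ that avoid $Z$. Let $\xi$ be an independent Poisson process of loops with intensity $\lambda$. Under the resulting measure $\tP$ we set $\ell=\ell^\circ+\sum_{\gamma\in\xi}\ell^\gamma$.

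\begin{proposition}\label{P:loops}
If $1\le|Z|\le t^{c_1/8}$, then every event $E$ depending on $\ell$ satisfies
\[
\P_u[E]\le2\tP[E]+e^{-t^c}\qquad\text{and}\qquad\tP[E]\le2\P_u[E]+e^{-t^c}.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=t^{-c_1}$, $\delta=e^{-t^{c_1}}$ and $N=t^{c_1/2}$. Let $\mathsf m_k$ and $\widetilde{\mathsf m}_k$ be the laws of $\ell$ under $\P_u$ and $\tP$, restricted to $\{\ell(Z)=k\}$. Both $\mathsf m_0$ and $\widetilde{\mathsf m}_0$ are multiples of the law of $\ell^\circ$, so $\mathsf m_0=\theta\widetilde{\mathsf m}_0$ for some $\theta>0$.

Let $k\geq1$ and $0\le F\le1$, and write $F^\gamma=F(\cdot+\ell^\gamma)$. The Mecke formula for $\xi$ gives
\begin{equation}\label{e:rec}
k\,\widetilde{\mathsf m}_k(F)=u\sum_{x\in Z}\sum_\gamma\Pi_x(\gamma)\,\widetilde{\mathsf m}_{k-\ell^\gamma(Z)}(F^\gamma),
\end{equation}
where terms with a negative index vanish. By \eqref{e:palm} and Proposition~\ref{P:switch}, the measures $\mathsf m_k$ satisfy \eqref{e:rec} approximately: each side is at most $1+\varepsilon$ times the other, plus $u|Z|\delta$.

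In \eqref{e:rec} we always have $\ell^\gamma(Z)\ge1$. Also $(1+\varepsilon)^N\le2$. So induction on $k\le N$ gives, for all $F$,
\[
\mathsf m_k(F)\le(1+\varepsilon)^k\theta\,\widetilde{\mathsf m}_k(F)+e_k\qquad\text{and}\qquad
\theta\,\widetilde{\mathsf m}_k(F)\le(1+\varepsilon)^k\mathsf m_k(F)+e_k,
\]
where $e_k=\big((1+4u)|Z|\big)^k\delta$. Indeed, the error at step $k$ is at most $2u|Z|(e_{k-1}+\delta)\le e_k$. We have $\sum_{k\le N}e_k\le e^{-t^c}$ and $(1+\varepsilon)^N=1+o(1)$ as $t\to\infty$.

Under both measures, very likely $\ell(Z)\le N$. For $\P_u$ this follows from the exponential moments of $\ell_x$. For $\tP$, the mass of $\lambda$ is at most $u|Z|$. So very likely there are at most $t^{c_1/4}$ loops and, by \eqref{e:reg}, none of them visits a site more than $t^{c_1/8}$ times. Summing over $k\le N$ with $F=1$ now shows that $\theta=1+o(1)$. Summing with $F=1_E$ proves the proposition.
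\end{proof}

We will apply this to boxes of radius $2r$. Fix an integer $C_1$ with $|B_{2r}|\le r^{C_1c_1/8}$ for all $r\geq2$. From now on,
\begin{equation}\label{e:t}
t=r^{C_1}.
\end{equation}

\section{From gluing to percolation}\label{S:perc}

In this section we prove the two theorems, assuming the following lemma.

\begin{lemma}[Gluing]\label{L:glue}
There is an integer $\kappa=\kappa(d)\ge1$ with the following property. Suppose that $r\geq C$ and that \eqref{e:cross} holds, and let $L=r^\kappa$. Then for every finite $\Lambda\supset B_L$, every $S\subset\Lambda$ and every $p\ge1$,
\[
\P_u[0\lr\partial B_L,\ 0\nlr S\text{ in }\Lambda]\le2|B_L|\max_{x\in B_L}\P_u[B(x,r)\nlr S\text{ in }\Lambda]+C(p)\,r^{-p}.
\]
\end{lemma}

Let $b=\kappa+1$ and $K_0=d2^d(4b^2+2bd+3)$. To a scale $r$ we attach
\[
L=r^\kappa,\qquad R=r^b,\qquad r'=R^4,\qquad R'=(r')^b,\qquad
\mathcal T=[-5R,R'+5R]\times[-5R,5R]^{d-1}.
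\]
We say that $\mathsf H(u,r)$ holds if $\P_u[B_r\nlr\partial B_R]\le r^{-K_0}$. This condition implies \eqref{e:cross}, and it is preserved when $u$ decreases.

\begin{lemma}\label{L:steer}
Assume $\mathsf H(u,r)$. With $\P_u$-probability at least $1-r^{-2}$, every $y\in B_r$ with $y\lr\partial B(y,L)$ is connected in $\mathcal T$ to $\{z:z_1\ge R'\}$.
\end{lemma}

\begin{proof}
For $1\le i\le d$ and $\sigma\in\{\pm1\}^d$, let
\[
F_{i,\sigma}=\{z:\ \sigma_iz_i=R,\ \ 0\le\sigma_kz_k\le R\text{ for all }k\}.
\]
These $d2^d$ sets cover $\partial B_R$ and are permuted transitively by lattice symmetries. By FKG,
\[
\P_u[B_r\nlr F_{i,\sigma}\text{ in }B_R]\le r^{-K_0/(d2^d)}.
\]
Call a site $y$ \emph{good} if either $y\nlr\partial B(y,L)$, or $y$ is connected in $B(y,2R)$ to $B(y+F_{i,\sigma},L)$ for all $i$ and $\sigma$. Apply Lemma~\ref{L:glue} with $\Lambda=B_{2R}$ and $S=B(F_{i,\sigma},L)$. For $x\in B_L$ we have $x+F_{i,\sigma}\subset S$ and $B(x,R)\subset\Lambda$. So a given site fails to be good with probability at most $CL^dr^{-K_0/(d2^d)}+C(p)r^{-p}$. By the choice of $K_0$, all sites of $\mathcal T$ are good with probability at least $1-r^{-2}$.

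On this event, start from $y\in B_r$ with $y\lr\partial B(y,L)$, and move as follows. At the current site $y$, choose $\sigma$ with $\sigma_1=1$ and $\sigma_ky_k\le0$ for $k\ge2$. Move to a site $y'\in B(y+F_{i,\sigma},L)$ that is connected to $y$ in $B(y,2R)$. Since $|y'-y|\ge R-L>L$, we have $y'\lr\partial B(y',L)$, and the move can be repeated. For $k\ge2$,
\[
y_1'\ge y_1+R\,1\{i=1\}-L,\qquad |y'_k|\le\max\big(|y_k|-R\,1\{i=k\},\,R\big)+L.
\]
Use $i=1,\dots,d$ in turn, and call this a round. Recall that $R=rL$. Each round increases $y_1$ by at least $R-dL>0$, and $y_1$ never drops below $-r$. If $|y_k|\le2R$ at the start of a round, then $|y_k|\le3R$ during the round and $|y_k|\le R+dL\le2R$ at its end. Hence $B(y,2R)\subset\mathcal T$ until the first time that $y_1\ge R'$.
\end{proof}

\begin{lemma}\label{L:next}
Let $j=4bK_0+1$. If $\mathsf H(u,r)$ holds with $u\ge u_*$, then $\mathsf H(u',r')$ holds with $u'=u(1+R^{2-d})^{-j}$.
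\end{lemma}

\begin{proof}
Let $E$ be the event that $B_r$ is not connected in $\mathcal T$ to $\{z:z_1\ge R'\}$. If $B_r\lr\partial B_R$, then some $y\in B_r$ is connected to $\partial B(y,L)$. So Lemma~\ref{L:steer} gives $\P_u[E]\le r^{-K_0}+r^{-2}\le r^{-1}$.

Translate $E$ by $2iR^3e_2$ for $1\le i\le j$. The translated copies of $B_r$ lie in $B_{r'}$, so $B_{r'}\nlr\partial B_{R'}$ implies all $j$ translated events. These events are increasing, and they depend on tubes at mutual distance at least $R^3$. Apply \eqref{e:PT} $j-1$ times with $\varepsilon=R^{2-d}$. All the levels that appear are at most $u$, and therefore
\[
\P_{u'}[B_{r'}\nlr\partial B_{R'}]\le r^{-j}+C(R')^d\exp\{-cR^{d-2}\}\le(r')^{-K_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K=2K_0+1$. We show that, for $r\geq r_0$ with $r_0$ large, \eqref{e:new} cannot hold at a level $u\ge u_*-r^{-K}$. This proves $i)\Rightarrow ii)$ and the last assertion.

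Suppose otherwise, and put $\Delta=R^{-(d-2)/2}\ge r^{-K}$. By monotonicity, $\P_{u_*-\Delta}[B_r\nlr\partial B_R]\le r^{-K}$. By \eqref{e:tilt}, $\mathsf H(u_*+\Delta,r)$ holds.

Let $r_1=r$ and $r_{k+1}=r_k^{4b}$, and let $L_k$ and $R_k$ be the scales attached to $r_k$. Iterate Lemma~\ref{L:next}, starting from the level $u_*+\Delta$. The total decrease of the level is at most $C\sum_kR_k^{2-d}\le C\Delta^2<\Delta/2$. So $\mathsf H(v,r_k)$ holds for every $k$ at the level $v=u_*+\Delta/2$.

With $\P_v$-probability at least $1-r^{-K_0}-\sum_kr_k^{-2}>0$, we have $B_r\lr\partial B_R$ and the event of Lemma~\ref{L:steer} occurs at every scale $r_k$. Then some $y\in B_r$ is connected to $\partial B(y,L_1)$. If $y\lr\partial B(y,L_k)$, then $y$ is connected to $\{z:z_1\ge R_{k+1}\}$, and hence to $\partial B(y,L_{k+1})$. So $y\lr\infty$. This is impossible, because $v>u_*$.

The implication $ii)\Rightarrow iii)$ was attributed in the introduction. For $iii)\Rightarrow i)$, suppose that $\mathrm{Exist}(2^kr,u)$ and $\mathrm{Unique}(2^kr,u,u)$ occur for all $k\ge0$. The large clusters at consecutive scales are then connected to each other, so $B_r\lr\infty$. By a union bound, $\P_u[B_r\nlr\infty]$ decays stretched exponentially in $r$, which gives \eqref{e:new} for large $r$.
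\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
The first bound in \eqref{e:crit} is the failure of $i)$ at $u_*$. For the second, let $r=|x|$, $Z=B_{2r}$ and $\rho=2r+H+1$, with $t$ as in \eqref{e:t}. Consider
\[
A=\{0\lr x\text{ in }Z\},\qquad D=\{B_\rho\nlr\partial B_{\rho^K}\}.
\]
Under $\tP$, the event $A$ depends only on the loops. The event $D$ depends only on $\ell$ outside $B_{\rho-1}$, where there are no loops. So $A$ and $D$ are independent under $\tP$.

By Lemma~\ref{L:conn} and the first bound, both events have $\P_{u_*}$-probability at least $r^{-C}$. Applying Proposition~\ref{P:loops} in one direction to $A$ and to $D$, and in the other direction to $A\cap D$, we get $\P_{u_*}[A\cap D]\ge r^{-C}$. On $A\cap D$ the cluster of $0$ is finite and contains $x$.
\end{proof}

\section{Proof of the gluing lemma}\label{S:glue}

Fix $u,r,\Lambda,S$ as in Lemma~\ref{L:glue}, and let $t$ be as in \eqref{e:t}. The exponent $\kappa$ is chosen at the end. Exponents in factors written $t^C$ do not depend on it. We call a quantity \emph{negligible} if it is at most $C(p,\kappa)r^{-p}$ for every $p$.

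Let $\cC$ be the vacant cluster of $0$ in $\Lambda$, which is empty if $0$ is occupied. Let $D=\{\cC\cap S=\emptyset\}$, an increasing event. For a loop $\gamma$, let $\mathrm{Piv}(\gamma)=\{\ell\notin D,\ \ell+\ell^\gamma\in D\}$. We define the influence of a site $a$ by
\[
\Inf(a)=\sum_{\gamma\in\Gamma_a}(2d)^{-|\gamma|}\,\E_u\big[\ell_a1_{\mathrm{Piv}(\gamma)}\big].
\]
We bound the influences from below by the number of near contacts between $\cC$ and the clusters of $S$. We then bound them from above by the square root of the size of $\cC$.

\begin{lemma}\label{L:lower}
If $B(x,2r)\subset\Lambda$, then
\[
\P_u[D,\ x\in\cC,\ B(x,r)\lr S\text{ in }\Lambda]\le t^C\sum_{a\in B(x,2H)}\Inf(a)+e^{-t^c}.
\]
\end{lemma}

\begin{proof}
Fix $y\in B(x,r)$, let $Z=B(x,2r)$, and consider the decreasing events
\[
A=\{x\lr y\text{ in }Z\},\qquad J=\{x\in\cC,\ y\lr S\text{ in }\Lambda\}.
\]
By a union bound over $y$, it suffices to estimate $\P_u[J\cap D]$.

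We first work under $\tP$, conditionally on $\ell^\circ$. The event $A$ is independent of $\ell^\circ$. By \eqref{e:two} and Proposition~\ref{P:loops}, $\tP[A]\ge t^{-C}$. Put $\pi=\tP[D\mid\ell^\circ]$. Since $A\cap J\subset D^c$, the FKG inequality for the loops gives $1-\pi\ge\tP[A]\,\tP[J\mid\ell^\circ]$. Hence
\[
\tP[J\cap D\mid\ell^\circ]\le t^C\min(\pi,1-\pi)\le2t^C\pi(1-\pi)\le2t^C\sum_\gamma\lambda(\gamma)\,\tP[\mathrm{Piv}(\gamma)\mid\ell^\circ].
\]
The last step is the Poincar\'e inequality for $1_D$. Take expectations, use $\lambda\le u\sum_{z\in Z}\Pi_z$, and apply Proposition~\ref{P:loops} on both sides. This gives
\begin{equation}\label{e:piv}
\P_u[J\cap D]\le t^C\sum_{z\in Z}\sum_{\gamma\in\Gamma_z}\Pi_z(\gamma)\,\P_u[\mathrm{Piv}(\gamma)]+e^{-t^c}.
\end{equation}

By \eqref{e:reg}, we may discard the loops that visit fewer than $t^{1/2}$ sites, at a cost $e^{-t^c}$. The range of any other loop has capacity at least $ct^{1/6}$, by \eqref{e:pot} applied to its indicator function. It is therefore entirely vacant with probability at most $e^{-t^c}$. For such a loop,
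\[
\P_u[\mathrm{Piv}(\gamma)]\le\sum_{0\le\tau<|\gamma|}\E_u\big[\ell_{\gamma(\tau)}1_{\mathrm{Piv}(\gamma)}\big]+e^{-t^c}.
\]
Now re-root $\gamma$ at time $\tau$. This changes neither $|\gamma|$ nor $\ell^\gamma$, and the new root lies in $B(x,2H)$. Each rooted loop arises from at most $H$ pairs $(\gamma,\tau)$. So the double sum in \eqref{e:piv} is at most $\zeta^{-1}H\sum_{a\in B(x,2H)}\Inf(a)+e^{-t^c}$.
\end{proof}

\begin{lemma}\label{L:upper}
If $Q\subset B_L$ and $0\notin B(Q,2H)$, then, up to a negligible term,
\[
\sum_{a\in Q}\Inf(a)\le t^C\,\E_u\big[\,|\cC\cap B(Q,2H)|^{1/2}\,1_D\big].
\]
\end{lemma}

\begin{proof}
Split $Q$ into $(3H)^d$ residue classes modulo $3H$. It suffices to treat one class $\mathcal A$. The \emph{cells} $B(a,H)$, $a\in\mathcal A$, are at mutual distance at least $H$ and do not contain $0$.

For $\gamma\in\Gamma_a$, let $N_\gamma$ be the number of segments of trajectories of $\omega$ that are equal to $\gamma$. Put
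\[
\chi_a=\sum_{\gamma\in\Gamma_a}\big(N_\gamma-(2d)^{-|\gamma|}\ell_a\big).
\]
Each visit to $a$ starts at most one segment of each length, so $|\chi_a|\le t\ell_a$.

Let $X\oplus\gamma$ be the walk $X$, started at $a$, with the loop $\gamma$ inserted at time $0$. Conditionally on $X[0,|\gamma|]=\gamma$, the walk $X$ has the law of $X\oplus\gamma$. So \eqref{e:palm} gives, for bounded $\Phi$,
\begin{equation}\label{e:insert}
\E_u[\chi_a\Phi(\omega)]=u\sum_{\gamma\in\Gamma_a}(2d)^{-|\gamma|}\,\E_u\otimes E_a\big[\Phi(\omega+\delta_{X\oplus\gamma})-\Phi(\omega+\delta_X)\big].
\end{equation}
This has two consequences. First, taking $\Phi=1_D$ and using \eqref{e:palm} once more gives
\begin{equation}\label{e:inf}
\E_u[\chi_a1_D]=\Inf(a).
\end{equation}
Second, let $\mathcal F_a$ be generated by $\ell$ outside the cell of $a$ and by the $\chi_{a'}$ with $a'\in\mathcal A\setminus\{a\}$. Inserting a loop at $a$ changes none of these variables. Hence
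\begin{equation}\label{e:mart}
\E_u[\chi_a\mid\mathcal F_a]=0.
\end{equation}

We explore $\cC$ as follows. First reveal $\ell$ outside all cells. At each step, consider the cluster of $0$ formed by the vacant sites of $\Lambda$ revealed so far. If it is adjacent to an unrevealed cell, take the first such cell in a fixed order, and reveal $\ell$ on it together with its variable $\chi_a$. Otherwise stop. Let $a_1,\dots,a_N$ be the centers of the revealed cells. When the exploration stops it has found $\cC$, so it has determined $D$. Distinct revealed cells are adjacent to distinct sites of $\cC$, and therefore
\begin{equation}\label{e:N}
N\le|\cC\cap B(Q,2H)|.
\end{equation}

Until it asks for the cell of $a$, the exploration uses only $\mathcal F_a$-measurable information. By \eqref{e:mart}, $M_k=\sum_{i\le k\wedge N}\chi_{a_i}$ is thus a martingale. For the same reason, the event that $D$ occurs and the cell of $a$ is never revealed belongs to $\mathcal F_a$. So \eqref{e:inf} and \eqref{e:mart} give
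\[
\sum_{a\in\mathcal A}\Inf(a)=\E_u[M_N1_D].
\]

By Burkholder's inequality, for $p\ge2$,
\[
\E_u|M_k|^p\le C(p)\,k^{p/2}\,\E_u\big[\max\nolimits_{a\in\mathcal A}|\chi_a|^p\big]\le C(p)\,k^{p/2}t^p|\mathcal A|.
\]
Since $|\mathcal A|\le|B_L|$ is polynomial in $r$, it is negligibly likely that $|M_k|>t^2\sqrt k$ for some $k\le|\mathcal A|$. By Cauchy--Schwarz, this event makes a negligible contribution to $\E_u[M_N1_D]$. On its complement $|M_N|\le t^2\sqrt N$, and \eqref{e:N} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:glue}]
Let $\delta=\max_{x\in B_L}\P_u[B(x,r)\nlr S\text{ in }\Lambda]$, and suppose that $B(Q,4H)\subset B_L\setminus\{0\}$. Sum Lemma~\ref{L:lower} over $x\in Q$, and apply Lemma~\ref{L:upper} to $B(Q,2H)$. The sites $x$ with $B(x,r)\nlr S$ in $\Lambda$ contribute at most $|B_L|\delta$. We obtain
\begin{equation}\label{e:key}
\E_u\big[|\cC\cap Q|\,1_D\big]\le h\,\E_u\big[|\cC\cap B(Q,4H)|^{1/2}\,1_D\big]+|B_L|\delta+\epsilon.
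\end{equation}
Here $\epsilon$ is negligible, and $h=t^{C_2}\ge4H$ for an integer $C_2$ that does not depend on $\kappa$.

Let $\rho=8h^2$, and fix $\kappa$ so that $L=r^\kappa\ge(2r+2)\rho$. For $0\le i\le r$, define
\[
Q_i=\big\{x:\ \big||x|-(r+1)\rho\big|\le i\rho\big\},\qquad \alpha_i=\E_u\big[|\cC\cap Q_i|\,1_D\big].
\]
Let $i<r$, and note that $B(Q_i,4H)\subset Q_{i+1}$. If $\cC$ meets $B(Q_i,4H)$, then it contains a path from $0$ to this set. That path has at least $\rho-4H\ge4h^2$ sites in $Q_{i+1}$. So in all cases
\[
|\cC\cap B(Q_i,4H)|^{1/2}\le\frac{|\cC\cap Q_{i+1}|}{2h}.
\]
Inserting this in \eqref{e:key} gives $\alpha_i\le\frac12\alpha_{i+1}+|B_L|\delta+\epsilon$. Iterating,
\[
\alpha_0\le2^{-r}|B_L|+2|B_L|\delta+2\epsilon.
\]
Finally, if $0\lr\partial B_L$ then $\cC$ meets $Q_0$. So the probability in Lemma~\ref{L:glue} is at most $\alpha_0$.
\end{proof}

\end{document}
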